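\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Breathers in uncompressed granular crystals:\\ the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in which dimensions purely repulsive contact forces can sustain
breathers, in the absence of precompression and of on-site potentials. For a
contact energy growing like the $p$th power of the overlap and a space
dimension $d\le p$, we prove that every finite-energy motion of an arbitrary
packing satisfies a time-averaged local energy decay estimate. For Hertz's law
($p=5/2$) the rate is $T^{-6/11}$ in a chain and $T^{-1/6}$ in the plane. This
extends the non-existence theorem of James, Kevrekidis and Cuevas, which concerns
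periodic motions of chains. We then show that the condition $d\le p$ is optimal.
If $d>p>2$, a crystal of touching spheres possesses exact time-periodic and
spatially localized solutions of arbitrarily small energy. In particular, the
uncompressed face-centred cubic crystal of Hertzian spheres has breathers. The
existence proof retains the exact contact geometry and rests on a Hardy
inequality which bounds displacements in terms of overlaps alone.
\end{abstract}

\section{Introduction}

Two beads in contact repel each other with a force proportional to the power
$3/2$ of their overlap, and they cease to interact when they separate. A crystal
of beads which just touch has therefore no linear sound waves, and its dynamics
is nonlinear at all amplitudes \cite{nesterenko,review}. One may ask whether such
a medium can keep vibrational energy in a bounded region forever. Discrete
breathers, i.e.\ time-periodic and spatially localized oscillations, have been
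observed in precompressed chains \cite{boechler}. They have also been constructed
for weakly coupled beads held by anharmonic local potentials \cite{nolta}. In
unloaded chains, localized oscillations have been seen near a mass defect, but
only as transients \cite{job}.

James, Kevrekidis and Cuevas \cite[Theorem 1]{jkc} proved that an uncompressed
chain, homogeneous or not, has no breathers. Over one period all contacts carry
the same mean force. This force is zero for a localized solution, and a repulsive
force with zero mean vanishes identically. The argument was later adapted to
chains with internal resonators \cite[Theorem 5.1]{liu}; see also
\cite[section 7.2]{review}. These results are one-dimensional and require
periodicity in time. The existence of more general permanent localized
oscillations is raised as an open question in \cite{jkc}, and we know of no
corresponding theorem in two or three dimensions.

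In this paper we go beyond these results in two directions. We denote by $p$ the
exponent of the contact energy and by $d$ the space dimension.

Our first result (Theorem \ref{thdecay}) removes periodicity and covers all
dimensions $d\le p$. For every finite-energy motion, the time average of the
energy contained in a fixed ball tends to zero at an explicit rate. The packing
may be disordered and its contact network may change with time. Thus Hertzian
chains and planar packings have no permanent localized oscillations of finite
energy, whether periodic, quasi-periodic or chaotic. The proof uses a multiplier
of Morawetz type \cite{morawetz}. Related virial estimates are known for finitely
many hard spheres \cite{denlinger}.

Our second and main result (Theorem \ref{thexist}) shows that non-existence is a
low-dimensional phenomenon. For $d>p>2$ we construct breathers in a crystal of
identical touching spheres, which is the face-centred cubic (fcc) crystal when
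$d=3$. The threshold can be guessed as follows. An oscillating core exerts a mean
outward push. If this push spreads over all directions, the contact forces at
distance $R$ are of order $R^{1-d}$, and the stored energy is of order
$\sum_R R^{-(d-1)/(p-1)}$. This sum is finite exactly when $d>p$. In that case the
weight of the argument lies in showing that compressive forces alone can spread a
load in this way, so that the crystal holds the core together with no external
pressure.

Breathers accompanied by a static strain field are familiar in lattices with
acoustic phonons \cite{fkt,aubry}, and variational existence proofs are available
for hard potentials in any dimension \cite{akk}. In those models the bonds resist
extension. Here the energy gives no direct control on the gaps between beads, and
it is not convex because contact directions rotate. We overcome both difficulties
with a unilateral Hardy inequality and a nonlinear version of it. They can be seen
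as one-sided discrete relatives of the $L^1$ Korn--Sobolev inequality of Strauss
\cite{strauss}. The other tools are classical: Rabinowitz's linking construction
\cite{rabinowitz}, the monotonicity method of Struwe and Jeanjean
\cite{struwe,jeanjean}, and approximation by spatially periodic lattices
\cite{pankov}.

The paper is organized as follows. Section \ref{secnon} proves local energy decay
for $d\le p$. Section \ref{secex} constructs breathers for $d>p$ and describes
their spatial decay. Section \ref{secconc} discusses the results and some
remaining questions.

\section{\label{secnon}Non-existence of permanent localized oscillations in low dimensions}

We consider countably many frictionless particles with centres $X_i\in\R^d$ and
masses $m_i\in[m_-,m_+]\subset(0,\infty)$. Particles $i$ and $j$ touch at distance
$\ell_{ij}=\ell_{ji}\le\ell$, and their overlap is
$\delta_{ij}=(\ell_{ij}-|X_i-X_j|)_+$, where $s_+=\max(s,0)$. The Hamiltonian
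\begin{equation}\label{ham}
\mathcal H=\sum_i\frac{m_i}{2}|\dot X_i|^2+\sum_{\{i,j\}}W_{ij}(\delta_{ij})
\end{equation}
yields the equations of motion
\begin{equation}\label{eqm}
m_i\ddot X_i=\sum_{j\ne i}F_{ij}\,n_{ij},\qquad
F_{ij}=W_{ij}'(\delta_{ij}),\qquad n_{ij}=\frac{X_i-X_j}{|X_i-X_j|}.
\end{equation}
The potentials $W_{ij}=W_{ji}\in C^1([0,\ell])$ are convex, with
$W_{ij}(0)=W_{ij}'(0)=0$. We assume that for some $p>1$ and $c_0>0$,
\begin{equation}\label{growth}
W_{ij}'(s)^q\le c_0\,W_{ij}(s),\qquad \frac1p+\frac1q=1 .
\end{equation}
This holds for $W_{ij}(s)=k_{ij}s^p/p$ with bounded stiffnesses $k_{ij}\ge0$.
Hertz's law is the case $p=5/2$.

A \emph{finite-energy motion} is a $C^2$ solution of (\ref{eqm}) for $t\ge0$ such
that $\mathcal H\le E$ and $|X_i-X_j|\ge\ell_0$ for all $t$ and $i\neq j$, with
some constants $E,\ell_0>0$. The second condition prevents centres from merging.
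It follows from the first one if $E<W_{ij}(\ell_{ij}-\ell_0)$ for all pairs. A
Hertzian chain with displacements $x_n$ and stiffnesses between two positive
constants fits this setting at any finite energy. It suffices to put
$X_n=n\ell+x_n$ and $\ell_{ij}=\ell$, with $\ell$ more than twice the largest
overlap allowed by the energy, and $W_{ij}=0$ for $|i-j|>1$.

The energy and the contact forces in the ball of radius $r$ are dominated by
\[
\mathcal H_r(t)=\sum_{|X_i(t)|\le r}\Big(m_i|\dot X_i|^2+
\sum_{j\neq i}\big(W_{ij}(\delta_{ij})+F_{ij}\big)\Big).
\]

\begin{theorem}\label{thdecay}
Assume $d\le p$. For every finite-energy motion, every $r>0$ and all $T\ge2$,
\[
\frac1T\int_0^T\mathcal H_r(t)\,dt\le
\begin{cases}
C\,T^{-\gamma},\quad \gamma=\dfrac{2(p-d)}{2(p-d)+dp}, & \text{if } d<p,\\[2mm]
C\,(\log T)^{-1/q}, & \text{if } d=p .
\end{cases}
\]
The constant $C$ depends only on $r,E,\ell_0$ and $d,p,m_\pm,\ell,c_0$.
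\end{theorem}

\begin{proof}
Let $\chi\in C^1(\R^d,[0,1])$ equal $1$ for $|X|\le r+\ell$ and $0$ for
$|X|\ge R$, where $R\geq1$. Put
\[
\phi(X)=\frac{\chi(X)\,X}{(1+|X|^2)^{1/2}},\qquad
\mathcal M(t)=\sum_i m_i\,\dot X_i\cdot\phi(X_i).
\]
Centres are separated and velocities are bounded. Hence only finitely many
particles contribute to $\mathcal M$ on a bounded time interval, and each particle
has a bounded number of contacts. At most $CR^d$ particles contribute at a given
time, so $|\mathcal M|\le CR^{d/2}$ by the Cauchy--Schwarz inequality. From
(\ref{eqm}),
\[
\dot{\mathcal M}=\sum_i m_i\,\dot X_i\cdot D\phi(X_i)\dot X_i
+\sum_{\{i,j\}}F_{ij}\int_{[X_j,X_i]}n_{ij}\cdot D\phi\;n_{ij}\,ds ,
\]
where $ds$ is the length element. For every vector $\xi$ we have
\[
\xi\cdot D\phi(X)\xi\ge\big(\chi(X)(1+|X|^2)^{-3/2}-|\nabla\chi(X)|\big)|\xi|^2 .
\]
A segment joining two particles in contact has length between $\ell_0$ and $\ell$.
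Moreover $F_{ij}\ge0$, and $W_{ij}(\delta_{ij})\le\ell F_{ij}$ by convexity. With
$G(X)=\max_{|Y-X|\le\ell}|\nabla\chi(Y)|$, we obtain in any dimension
\begin{equation}\label{mor}
\dot{\mathcal M}\ge c_r\,\mathcal H_r-2E\|\nabla\chi\|_\infty
-\ell\sum_{i\neq j}F_{ij}\,G(X_i),
\end{equation}
where $c_r>0$ does not depend on $\chi$. By (\ref{growth}) and H\"older's
inequality, the last sum is at most $C(\sum_iG(X_i)^p)^{1/p}$.

Since $\mathcal H_r$ is bounded, we may assume that $T$ is large. If $d<p$, choose
$\chi$ with $|\nabla\chi|\le C/R$. Then $\sum_iG(X_i)^p\le CR^{d-p}$, and
integration of (\ref{mor}) gives
\[
\frac1T\int_0^T\mathcal H_r\,dt\le C\big(T^{-1}R^{d/2}+R^{d/p-1}\big).
\]
The choice $R^{1+d/2-d/p}=T$ yields the result. If $d=p$, choose a logarithmic
cut-off with $|\nabla\chi(X)|\le C/((1+|X|)\log R)$. Then
$\sum_iG(X_i)^p\le C(\log R)^{1-p}$, and we take $R=T^{1/d}$.
\end{proof}

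\begin{corollary}\label{cornon}
Let $d\le p$. In a finite-energy motion, every particle which stays in a bounded
region has zero mean kinetic energy and zero mean contact forces. In particular,
all periodic or almost periodic finite-energy motions are equilibria in which
every contact force vanishes.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thdecay} with $r$ large. If $X_i$ is
almost periodic, so is $\dot X_i$, because $\ddot X_i$ is bounded. A nonnegative
almost periodic function with zero mean vanishes, hence $\dot X_i=0$. The forces
are then constant and have zero mean.
\end{proof}

The theorem of \cite{jkc} allows arbitrary masses, and replaces finite energy by a
decay condition at one end of the chain. Periodicity can be dropped in that
setting too. Write the equations as $m_n\ddot x_n=F_{n-1}-F_n$ with $F_n\ge0$. The
hypotheses of \cite{jkc} imply $\sup_tF_n\to0$ as $n\to+\infty$. Assume this, and
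assume only that each $x_n$ and $\dot x_n$ is bounded for $t\ge0$. Then
$\int_0^T(F_n-F_N)\,dt$ is bounded in $T$ for each $N>n$, so
$\int_0^TF_n\,dt=o(T)$. It follows that
\[
\int_0^Tm_n\dot x_n^2\,dt=\big[m_nx_n\dot x_n\big]_0^T
-\int_0^Tx_n(F_{n-1}-F_n)\,dt=o(T).
\]
For periodic solutions this gives back the result of \cite{jkc}.

\section{\label{secex}Breathers in crystals of dimension $d>p$}

Let $\epsilon_0,\dots,\epsilon_d$ be the canonical basis of $\R^{d+1}$. The unit
vectors
\[
e_{jk}=(\epsilon_j-\epsilon_k)/\sqrt2,\qquad 0\le j,k\le d,\quad j\ne k,
\]
span a hyperplane, which we identify with $\R^d$. We denote their set by
$\mathcal E$ and the lattice they generate by $\Lambda$. This is the root lattice
$A_d$: the chain for $d=1$, the hexagonal lattice for $d=2$ and the fcc lattice
for $d=3$. Nonzero vectors of $\Lambda$ outside $\mathcal E$ have length at least
$\sqrt2$. We shall use repeatedly that
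\begin{equation}\label{split}
e_{jk}=e_{jl}+e_{lk}\qquad (l\ne j,k).
\end{equation}

We place a sphere of unit mass and unit diameter at $X_x=x+u(x,t)$ for each
$x\in\Lambda$, and take $W_{ij}(s)=s^p/p$. At $u=0$ neighbouring spheres touch
without force. As long as $|u|\le1/8$, only neighbours can meet, and (\ref{eqm})
reads
\begin{equation}\label{lat}
\ddot u(x)=\sum_{e\in\mathcal E}\Phi_e\big(u(x+e)-u(x)\big),\qquad
\Phi_e(z)=-(1-|e+z|)_+^{p-1}\,\frac{e+z}{|e+z|}.
\end{equation}
For a periodic function $h$ we write $\osc h=\max_{t,t'}|h(t)-h(t')|$. We denote
by $\|\cdot\|_\nu$ the $\ell^\nu$ norm in the lattice variable.

\begin{theorem}\label{thexist}
Let $2<p<d$ and fix a finite exponent $\nu>dp/(d-p)$. There exist $c,C>0$ with the
following property. For each $M\ge1$ there are $\omega_M>0$ and a measurable set
$\Omega_M\subset(0,\omega_M)$ with
\begin{equation}\label{meas}
\operatorname{meas}\big((0,\omega_0)\setminus\Omega_M\big)\le C\omega_0/M
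\qquad\text{for all }\omega_0\le\omega_M ,
\end{equation}
such that for every $\omega\in\Omega_M$, system (\ref{lat}) has a
$2\pi/\omega$-periodic solution satisfying, for all $t$,
\[
\mathcal H\le M\omega^{\frac{2p}{p-2}},\qquad
\|u(\cdot,t)\|_\nu\le CM^{1/p}\omega^{\frac{2}{p-2}}\le\frac18,\qquad
\osc u(0,\cdot)\ge c\,\omega^{\frac{2}{p-2}} .
\]
Moreover $\max_t|u(x,t)|\to0$ as $|x|\to\infty$.
\end{theorem}

The union of the sets $\Omega_M$ has density one at $\omega=0$. For the Hertzian
fcc crystal, the breathers have amplitude of order $\omega^4$ and energy
$O(\omega^{10})$, and any $\nu>15$ is allowed. Together with Corollary
\ref{cornon}, the theorem identifies the critical dimension.

\begin{corollary}
Let $p>2$. The uncompressed crystal $\Lambda$ has a non-stationary time-periodic
finite-energy motion if and only if $d>p$.
\end{corollary}

We prove Theorem \ref{thexist} by constructing solutions on the discrete tori
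$\Lambda_N=\Lambda/N\Lambda$, $N\ge3$, and letting $N\to\infty$. On $\Lambda_N$ we
write $|x|$ for the smallest length of a representative of $x$, and we set
\[
V_N=\Big\{u:\Lambda_N\to\R^d\ :\ \sum_xu(x)=0\Big\}.
\]
All constants $c,C$ below are independent of $N$. Sections \ref{sechardy} and
\ref{secgeom} show that overlaps control displacements. Section \ref{seclink}
constructs periodic solutions on $\Lambda_N$, and section \ref{seclim} passes to
the limit.

\subsection{\label{sechardy}A unilateral Hardy inequality}

We introduce the linearized overlaps and two local sums,
\[
D_eu(x)=e\cdot\big(u(x)-u(x+e)\big),\quad
P(x)=\sum_{e\in\mathcal E}(D_eu(x))_+,\quad
S(x)=\sum_{e\in\mathcal E}|D_eu(x)| .
\]
Thus $P$ measures compression only, whereas $S$ also measures gaps. For
$0<a<d-1$ we use the weights
\[
w(x)=(1+|x|)^{-a},\qquad w_1(x)=(1+|x|)^{-a-1}.
\]
They satisfy $|w(x+e)-w(x)|\le Cw_1(x)$ and $w(x+e)\le Cw(x)$ for
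$e\in\mathcal E$.

\begin{lemma}\label{hardy}
For all $u\in V_N$,
\[
\sum_xw_1|u|+\sum_xwS\le C\sum_xwP .
\]
\end{lemma}

\begin{proof}
We first bound $u$ by its averages. Let $L\ge1$ be an integer and
$A_eh(x)=L^{-1}\sum_{j=0}^{L-1}h(x+je)$. In the identity
\[
e\cdot u(x)=e\cdot u(x+je)+\sum_{i=0}^{j-1}D_eu(x+ie)
\]
we use $D_eu\le P$ and average over $0\le j<L$. This gives
\begin{equation}\label{step}
e\cdot u\le A_e(e\cdot u)+L\,A_eP .
\end{equation}

Fix $e^1=e_{jk}$ and list the remaining indices as $l_2,\dots,l_d$. We call
$(e^1,\dots,e^n)$ a \emph{branch} if, for $2\le i\le n$, the vector $e^i$ is one
of the two terms obtained by splitting $e^{i-1}$ according to (\ref{split}) with
$l=l_i$. Apply (\ref{step}) to $e^1$, split $e^1\cdot u$ on the right-hand side,
apply (\ref{step}) to both terms, and continue. Since the operators $A_e$ preserve
inequalities, we get
\begin{equation}\label{branch}
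e^1\cdot u\le\sum_{(e^1,\dots,e^d)}A_{e^1}\cdots A_{e^d}(e^d\cdot u)
+L\sum_{n=1}^d\ \sum_{(e^1,\dots,e^n)}A_{e^1}\cdots A_{e^n}P ,
\end{equation}
where the sums run over branches.

Each step of a branch joins a new index to an earlier one. The index pairs of a
branch of length $d$ therefore form a spanning tree of $\{0,\dots,d\}$, and its
vectors form a basis of the lattice $\Lambda$. Consequently, for $L\le N$, the
operator $A_{e^1}\cdots A_{e^d}$ averages over $L^d$ distinct points of
$\Lambda_N$, all within distance $dL$ of the base point. For $L=N$ it averages
over the whole torus.

Let $Y(R)=\sum_{|x|\le R}|u(x)|$ and $Z(R)=\sum_{|x|\le R}P(x)$. We claim that for
$1\le R\le L$,
\begin{equation}\label{rec}
Y(R)\le C_0\,(R/L)^d\,Y(R+dL)+C_0\,L\,Z(R+dL),
\end{equation}
with $C_0$ depending only on $d$. Note that
$|u|\le C\sum_{e\in\mathcal E}(e\cdot u)_+$, because $\mathcal E=-\mathcal E$
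spans $\R^d$. If $L\le N$, we obtain (\ref{rec}) by summing (\ref{branch}) over
the at most $CR^d$ points with $|x|\le R$. If $L>N$, we use (\ref{branch}) with
$N$ in place of $L$. Its first sum vanishes since $u\in V_N$, so
$\sum_x|u|\le CN\sum_xP$. This implies (\ref{rec}), because $|x|\le dN$ on
$\Lambda_N$.

Let $\Theta\geq1$ be an integer and $b=1+d\Theta$. We take $R=b^k$ and
$L=\Theta b^k$ in (\ref{rec}), multiply by $b^{-k(a+1)}$ and sum over $k\ge0$. The
series $\Sigma=\sum_{k\ge0}b^{-k(a+1)}Y(b^k)$ converges since $Y$ is bounded, and
\[
\Sigma\le C_0\Theta^{-d}b^{a+1}\,\Sigma
+C_0\Theta b^a\sum_{k\ge0}b^{-ka}Z(b^k).
\]
As $a+1<d$, we can fix $\Theta$ such that $C_0\Theta^{-d}b^{a+1}\le1/2$, and
absorb the first term. For $s>0$, the sum of $b^{-ks}$ over the integers $k\ge0$
with $b^k\ge|x|$ is comparable to $(1+|x|)^{-s}$. Hence
$\sum w_1|u|\le C\sum wP$.

It remains to bound the gaps. The identity $|s|=2s_+-s$ and a summation by parts
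give
\[
\sum_xwS=2\sum_xwP-\sum_{x,e}\big(w(x)-w(x-e)\big)\,e\cdot u(x)
\le2\sum_xwP+C\sum_xw_1|u| ,
\]
which completes the proof.
\end{proof}

\subsection{\label{secgeom}Effect of the geometric nonlinearity}

With $z=u(x+e)-u(x)$, the exact signed overlap is
\[
1-|e+z|=D_eu(x)-\rho_e(z),\qquad \rho_e(z)=|e+z|-1-e\cdot z .
\]
Since $1+e\cdot z\le|e+z|\le1+e\cdot z+|z|^2/2$, we have
\begin{equation}\label{rho}
0\le\rho_e(z)\le|z|^2/2 .
\end{equation}
The term $\rho_e$ relieves compression by buckling, and it involves local
rotations, which $S$ does not detect. We control it through the discrete Laplacian
$\Delta u(x)=\sum_{e\in\mathcal E}(u(x+e)-u(x))$.

\begin{lemma}\label{laplace}
One has $|\Delta u(x)|\le C\sum_{|y-x|\le1}S(y)$.
\end{lemma}

\begin{proof}
Let $e=e_{jk}$ and $v=u(x+e)-2u(x)+u(x-e)$. For $l\neq j,k$ put $f=e_{jl}$ and
$g=e_{lk}$, so that $e=f+g$. Expanding the right-hand sides, one checks that
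\begin{align*}
e\cdot v={}&D_eu(x-e)-D_eu(x),\\
f\cdot v={}&D_eu(x-g)-D_eu(x)+D_fu(x-e)-D_fu(x)\\
&+D_gu(x+f)-D_gu(x-g).
\end{align*}
The vectors $e_{jl}$, $l\ne j$, form a basis of $\R^d$. Hence
$|v|\le C\sum_{|y-x|\le1}S(y)$. Finally, $\Delta u(x)$ is half the sum of the
vectors $v$ over $e\in\mathcal E$.
\end{proof}

We now truncate the geometric term at large displacements. The truncation will be
inactive on the solutions we construct. Let $\sigma$ be a smooth odd function with
$0\le\sigma'\le1$, $\sigma(s)=s$ for $|s|\le1$ and $\sigma'(s)=0$ for $|s|\ge2$.
For $0<\eta\le1/(8\sqrt d)$, define $\psi:\R^d\to\R^d$ by applying
$s\mapsto\eta\,\sigma(s/\eta)$ to each coordinate in an orthonormal basis. Then
$|\psi|\le2\sqrt d\,\eta\le 1/4$, and $\psi=\nabla\Psi$ with
$|\Psi(u)|\le2\sqrt d\,\eta|u|$. Moreover
\begin{equation}\label{breg}
\tfrac12|\psi(u')-\psi(u)|^2\le\Psi(u')-\Psi(u)-\psi(u)\cdot(u'-u).
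\end{equation}
Indeed, in each coordinate the two sides are the integrals from $u$ to $u'$ of
$(\psi(s)-\psi(u))\psi'(s)$ and $\psi(s)-\psi(u)$ respectively, and
$0\le\psi'\le1$. We set
\[
\delta_eu(x)=D_eu(x)-\rho_e\big(\psi(u(x+e))-\psi(u(x))\big),\qquad
U(u)=\frac1{2p}\sum_{x,e}(\delta_eu(x))_+^p .
\]
The function $U$ is of class $C^2$. It coincides with the potential energy of the
crystal on $\Lambda_N$ when $\|u\|_\infty<\eta$.

\begin{lemma}\label{coerc}
One can fix $\eta$, independently of $N$, such that for all $u,v\in V_N$,
\begin{equation}\label{bounds}
c\,\|u\|_\infty^p\le c\,\|u\|_\nu^p\le U(u)\le C\|u\|_2^p,\qquad
|\nabla U(u)\cdot v|\le C\,U(u)^{1/q}\|v\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $U$ follows from $\delta_eu\le D_eu$ and
$\|u\|_p\le\|u\|_2$. The bound on $\nabla U$ follows from H\"older's inequality,
since $\delta_eu(x)$ has bounded derivatives with respect to $u(x)$ and $u(x+e)$.

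For the lower bound, define $\tau$ by $1/\tau=1/\nu+1/q$. The assumption on $\nu$
is equivalent to $d/\tau<d-1$. We fix $a\in(d/\tau,d-1)$, so that Lemma
\ref{hardy} applies and $\|w\|_\tau\le C$.

Let $Q(x)=\sum_e(\delta_eu(x))_+$. By (\ref{rho}) and (\ref{breg}),
\[
P(x)\le Q(x)+\Delta[\Psi(u)](x)-\psi(u(x))\cdot\Delta u(x).
\]
We multiply by $w$ and sum. Using a summation by parts, the bound
$|\Delta w|\le Cw_1$, and Lemmas \ref{laplace} and \ref{hardy}, we find
\[
\sum wP\le\sum wQ+C\eta\Big(\sum w_1|u|+\sum wS\Big)
\le\sum wQ+C\eta\sum wP ,
\]
with $C$ independent of $\eta$. We fix $\eta$ so small that the last term can be
absorbed. Lemma \ref{hardy} then gives $|u(0)|\le C\sum wQ$. Applying this to the
translates of $u$, we get
\[
|u(x)|\le C\sum_yw(x-y)\,Q(y).
\]
Young's inequality yields $\|u\|_\nu\le C\|w\|_\tau\|Q\|_p\le C\,U(u)^{1/p}$.
\end{proof}

\subsection{\label{seclink}Periodic oscillations of finite crystals}

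We rescale time so that the period is $2\pi$, and put $\lambda=\omega^2\in(0,1]$
and $\beta=p/(p-2)$. Brackets $\langle\cdot\rangle$ denote time averages. For
$u\in\mathcal X_N=H^1(\R/2\pi\mathbb Z,V_N)$ we write $\bar u=\langle u\rangle$,
$\tilde u=u-\bar u$ and
\[
K(u)=\tfrac12\langle\|\dot u\|_2^2\rangle,\qquad
\mathcal U(u)=\langle U(u)\rangle,\qquad J_\lambda=\lambda K-\mathcal U .
\]
We equip $\mathcal X_N$ with the norm $(\|\bar u\|_2^2+2K(u))^{1/2}$. The
functional $J_\lambda$ is of class $C^1$. Its critical points are the $C^2$
periodic solutions of
\begin{equation}\label{EL}
\lambda\ddot u=-\Pi\,\nabla U(u),
\end{equation}
where $\Pi$ is the orthogonal projection on $V_N$. We shall use the inequalities
\begin{equation}\label{sob}
\max_t\|\tilde u(t)\|_2^2\le CK(u),\qquad
\|\bar u\|_\infty^p\le\langle\|u\|_\infty^p\rangle\le C\,\mathcal U(u),
\end{equation}
the second of which comes from Lemma \ref{coerc}.

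Let us describe the geometry of $J_\lambda$. If $\bar u=0$, then
$J_\lambda\ge\lambda K-CK^{p/2}$ by (\ref{bounds}) and (\ref{sob}). Hence, for a
small fixed $\kappa>0$ and some $c_1>0$,
\begin{equation}\label{low}
J_\lambda(u)\ge c_1\lambda^\beta\qquad\text{if }\bar u=0\text{ and }
K(u)=k_\lambda:=\kappa\lambda^{\beta-1}.
\end{equation}
Next, fix $e\in\mathcal E$. Define $\zeta\in\mathcal X_N$ by
$\zeta(0,t)=-\zeta(e,t)=e\cos t$ and $\zeta=0$ at all other sites, so that
$K(\zeta)=1/2$. For $u=\bar u+s\zeta$ with $s\ge0$ we have
$s/2=\|\langle u\cos t\rangle\|_\infty\le\langle\|u\|_\infty\rangle$. By
(\ref{sob}), there is $c_2>0$ such that
\begin{equation}\label{up}
J_\lambda(\bar u+s\zeta)\le\tfrac12\lambda s^2-c\max(\|\bar u\|_\infty,s)^p
\le c_2\lambda^\beta .
\end{equation}
This bound is uniform in $N$ and in the static displacement $\bar u$. It is the
estimate which requires $d>p$.

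Choose $R_0>0$ with $R_0^2/2\le cR_0^p$, where $c$ is the constant in (\ref{up}),
and set
\[
\mathcal Q=\{\bar u+s\zeta:\ \bar u\in V_N,\ \|\bar u\|_\infty\le R_0,\
0\le s\le R_0\}.
\]
Then $J_\lambda\le0$ on the relative boundary $\partial\mathcal Q$ for all
$\lambda\in(0,1]$. Also $J_\lambda(s\zeta)\le0$ for $s\ge R_0$, so (\ref{low})
forces $\sqrt{2k_\lambda}<R_0$. Let $\Gamma$ be the set of continuous maps
$\varphi:\mathcal Q\to\mathcal X_N$ equal to the identity on $\partial\mathcal Q$,
and define
\[
b_N(\lambda)=\inf_{\varphi\in\Gamma}\ \max_{\mathcal Q}\ J_\lambda\circ\varphi .
\]
For $\varphi\in\Gamma$, the map
$\mathcal Q\ni u\mapsto(\langle\varphi(u)\rangle,\sqrt{2K(\varphi(u))})$ equals
$(\bar u,s)$ on $\partial\mathcal Q$. By Brouwer degree it takes the value
$(0,\sqrt{2k_\lambda})$. With (\ref{low}) and (\ref{up}), this gives
\begin{equation}\label{level}
c_1\lambda^\beta\le b_N(\lambda)\le c_2\lambda^\beta .
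\end{equation}
The function $b_N$ is nondecreasing because $K\ge0$.

Since $U$ is not homogeneous, a bound on the critical level does not directly
bound the energy. The monotonicity method \cite{struwe,jeanjean} provides the
missing estimate. We need it in the following quantitative form.

\begin{lemma}\label{mono}
Assume that $b_N$ is differentiable at $\lambda\in(0,1)$, and let
$k>b_N'(\lambda)$. Then $J_\lambda$ has a critical point with
$J_\lambda=b_N(\lambda)$ and $K\le k$.
\end{lemma}

\begin{proof}
Write $b=b_N(\lambda)$ and suppose there is no such point. Consider a sequence
with $K\le k$, $J_\lambda\to b$ and $J_\lambda'\to0$. Along it $\mathcal U$ is
bounded, so the sequence is bounded by (\ref{sob}). A subsequence converges weakly
and uniformly, and $\mathcal U'$ converges along this subsequence. Then $K'$
converges as well, so the convergence is strong. The limit would be a critical
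point of the required kind. Hence no such sequence exists.

Choose $k'\in(b_N'(\lambda),k)$ and put $\mathcal S=\{K\le k'\}$. Take $\theta>0$
such that $K\le k$ within distance $2\theta$ of $\mathcal S$. By the above, there
is $\varepsilon\in(0,b/2)$ such that $\|J_\lambda'\|\ge8\varepsilon/\theta$ at all
points of this neighbourhood where $|J_\lambda-b|\le2\varepsilon$. Under this
condition, the quantitative deformation lemma \cite[Lemma 2.3]{willem} gives a
continuous map $\mathcal D:\mathcal X_N\to\mathcal X_N$ with three properties. It
does not increase $J_\lambda$. It fixes the points where
$|J_\lambda-b|>2\varepsilon$. It maps
$\mathcal S\cap\{J_\lambda\le b+\varepsilon\}$ into
$\{J_\lambda\le b-\varepsilon\}$.

For small $h>0$, choose $\varphi\in\Gamma$ with
$\max J_{\lambda+h}\circ\varphi\le b_N(\lambda+h)+h^2\le b+\varepsilon$. If
$u\in\varphi(\mathcal Q)$ and $J_\lambda(u)\ge b-h^2$, then
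\[
K(u)=\frac{J_{\lambda+h}(u)-J_\lambda(u)}{h}
\le\frac{b_N(\lambda+h)-b_N(\lambda)}{h}+2h\le k'
\]
for $h$ small enough. Moreover
$J_\lambda(u)\le J_{\lambda+h}(u)\le b+\varepsilon$. Therefore
\[
\max J_\lambda\circ\mathcal D\circ\varphi\le b-\min(h^2,\varepsilon).
\]
But $\mathcal D\circ\varphi\in\Gamma$, since $J_\lambda\le0$ on
$\partial\mathcal Q$. This contradicts the definition of $b$.
\end{proof}

\subsection{\label{seclim}Passage to the infinite crystal}

\begin{proof}[Proof of Theorem \ref{thexist}]
We first select the frequencies. For almost every $\lambda\in(0,1)$ all the
functions $b_N$ are differentiable, and we set
$k(\lambda)=\liminf_{N\to\infty}b_N'(\lambda)\ge0$. By Fatou's lemma and
(\ref{level}),
\[
\int_0^{\omega_0}2\omega\,k(\omega^2)\,d\omega\le c_2\,\omega_0^{2\beta}
\qquad(0<\omega_0\le1).
\]
Let $\omega_M\le1$, to be fixed below. We define $\Omega_M$ as the set of
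$\omega\in(0,\omega_M)$ such that $k(\omega^2)$ is defined and
$2k(\omega^2)<M\omega^{2\beta-2}$. For $\omega_0\le\omega_M$, Chebyshev's
inequality shows that $(\omega_0/2,\omega_0)\setminus\Omega_M$ has measure at most
$2^{2\beta-1}c_2\,\omega_0/M$. Summation over dyadic intervals gives (\ref{meas}).

Fix $\omega\in\Omega_M$ and $\lambda=\omega^2$. For infinitely many $N$, Lemma
\ref{mono} provides a solution $u_N$ of (\ref{EL}) with
\begin{equation}\label{KU}
0\le\mathcal U(u_N)<\lambda K(u_N)\le\tfrac12M\lambda^\beta .
\end{equation}
The strict inequality holds because $J_\lambda(u_N)>0$. Energy is conserved by
(\ref{EL}), so it equals its time average. Using Lemma \ref{coerc}, we obtain for
all $t$
\begin{equation}\label{apriori}
\tfrac12\lambda\|\dot u_N\|_2^2+U(u_N)\le M\lambda^\beta,\qquad
\|u_N\|_\nu\le CM^{1/p}\omega^{\frac2{p-2}} .
\end{equation}
We choose $\omega_M$ so that the last bound is smaller than $\eta$. Then $U$ is
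the true potential energy near the orbit of $u_N$. The true energy is invariant
under uniform translations, so $\nabla U(u_N)\in V_N$ and the projection in
(\ref{EL}) can be omitted. Thus $u_N(x,\omega t)$, lifted to $\Lambda$, solves
(\ref{lat}).

We next show that the oscillations do not vanish as $N\to\infty$. Let
$\mathcal A_N=\max_{x,t}|\tilde u_N(x,t)|$ and $K=K(u_N)>0$. By (\ref{sob}),
\[
\|\tilde u_N\|_p\le\mathcal A_N^{1-2/p}\|\tilde u_N\|_2^{2/p}
\le C\mathcal A_N^{1-2/p}K^{1/p}.
\]
The equality $J_\lambda'(u_N)\tilde u_N=0$, together with (\ref{bounds}) and
(\ref{KU}), gives
\[
2\lambda K=\langle\nabla U(u_N)\cdot\tilde u_N\rangle
\le C(\lambda K)^{1/q}\mathcal A_N^{1-2/p}K^{1/p}.
\]
The powers of $K$ cancel, and we get $\mathcal A_N\ge c\,\lambda^{1/(p-2)}$ with
$c$ independent of $M$. After a lattice translation we may assume that the maximum
defining $\mathcal A_N$ is attained at $x=0$. Then
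$\osc u_N(0,\cdot)\ge c\,\omega^{2/(p-2)}$.

For each $x\in\Lambda$, the functions $u_N(x,\cdot)$ are bounded in $C^2$ by
(\ref{apriori}) and the equations of motion. By a diagonal argument, a subsequence
converges in $C^1$ at every site, and hence in $C^2$ by the equations. In the
original time variable, the limit $u$ is a $2\pi/\omega$-periodic solution of
(\ref{lat}). It satisfies the same lower bound on $\osc u(0,\cdot)$. Every finite
subset of $\Lambda$ embeds in $\Lambda_N$ for large $N$, so the bounds
(\ref{apriori}) pass to the limit. They give the stated bounds on $\mathcal H$ and
$\|u\|_\nu$.

Finally, $\|\dot u\|_2$ is bounded and $\nu>2$, so $t\mapsto u(\cdot,t)$ is
continuous in $\ell^\nu(\Lambda)$. Its range is compact, and therefore
$u(x,t)\to0$ as $|x|\to\infty$, uniformly in $t$.
\end{proof}

\subsection{Spatial decay}

These breathers consist of a strongly localized oscillating core surrounded by a
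slowly decaying static compression. Let
$\bar F(x)=\sum_e\langle|\Phi_e(u(x+e)-u(x))|\rangle$ be the sum of the mean
contact forces on the sphere $x$.

\begin{proposition}
For every solution given by Theorem \ref{thexist}, $\osc u(x,\cdot)$ decays faster
than any exponential as $|x|\to\infty$. On the other hand, there is $c>0$,
depending on the solution, such that
\[
\sum_{|x|\le R}\bar F(x)\ge cR\qquad\text{for all large }R .
\]
\end{proposition}

\begin{proof}
For the first statement we adapt the iteration of \cite{nolta}. Since
$\ddot u(x,\cdot)$ has zero mean,
$\osc u(x,\cdot)\le C_\omega\osc\ddot u(x,\cdot)$. The maps $\Phi_e$ are $C^1$
near $0$, with $D\Phi_e(0)=0$ because $p>2$. As $u\to0$ at infinity, equation
(\ref{lat}) shows that $O(R)=\sup_{|x|\ge R}\osc u(x,\cdot)$ satisfies
$O(R+1)\le\varepsilon_R\,O(R)$ with $\varepsilon_R\to0$.

For the second statement, choose $r$ with $\langle\mathcal H_r\rangle>0$. We
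average (\ref{mor}) over one period, with $|\nabla\chi|\le C/R$. This gives
\[
c_r\langle\mathcal H_r\rangle\le\frac CR\Big(1+\sum_{|x|\le R+2}\bar F(x)\Big),
\]
and the claim follows.
\end{proof}

In particular the mean forces are not $o(|x|^{1-d})$. For the Hertzian fcc
crystal, the maximal overlaps are therefore not $o(|x|^{-4/3})$.

\section{\label{secconc}Conclusion}

Whether repulsive contacts can sustain a localized oscillation depends on the
space dimension. For $d\le p$, the elastic energy needed to balance a permanent
outward push is infinite, and local energy decays in time average for all
finite-energy motions. For $d>p>2$, the crystal $\Lambda$ can spread this push at
finite cost, and breathers exist. Hertz's exponent $p=5/2$ places chains and
planar packings in the first regime and the fcc crystal in the second. The fcc
breathers have no energy threshold. This differs from the usual situation in
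three-dimensional lattices \cite{fkm}, and agrees with the behaviour reported for
lattices without phonons \cite{kastner}.

Several questions remain. Theorem \ref{thdecay} concerns time averages, and we do
not know whether its rates are optimal or whether decay holds pointwise in time.
Theorem \ref{thexist} leaves out a set of frequencies of density zero at the
origin, and it does not assert that $2\pi/\omega$ is the minimal period. We have
not studied the stability of the breathers, nor their persistence under disorder,
friction or dissipation. A numerical computation of their core would be a natural
first step in this direction.

\begin{thebibliography}{99}

\bibitem{aubry} S. Aubry, Discrete breathers in anharmonic models with acoustic
phonons, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 68 (1998) 381--420.

\bibitem{akk} S. Aubry, G. Kopidakis, V. Kadelburg, Variational proof for hard
discrete breathers in some classes of Hamiltonian dynamical systems, Discrete
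Contin. Dyn. Syst. B 1 (2001) 271--298.

\bibitem{boechler} N. Boechler, G. Theocharis, S. Job, P.G. Kevrekidis,
M.A. Porter, C. Daraio, Discrete breathers in one-dimensional diatomic granular
crystals, Phys. Rev. Lett. 104 (2010) 244302.

\bibitem{review} C. Chong, M.A. Porter, P.G. Kevrekidis, C. Daraio, Nonlinear
coherent structures in granular crystals, J. Phys.: Condens. Matter 29 (2017)
413003; arXiv:1612.03977.

\bibitem{denlinger} R. Denlinger, Virial estimates for hard spheres,
arXiv:1605.00607.

\bibitem{fkm} S. Flach, K. Kladko, R.S. MacKay, Energy thresholds for discrete
breathers in one-, two-, and three-dimensional lattices, Phys. Rev. Lett. 78
(1997) 1207.

\bibitem{fkt} S. Flach, K. Kladko, S. Takeno, Acoustic breathers in
two-dimensional lattices, Phys. Rev. Lett. 79 (1997) 4838.

\bibitem{nolta} G. James, J. Cuevas, P.G. Kevrekidis, Breathers and surface modes
in oscillator chains with Hertzian interactions, Proceedings of NOLTA 2012;
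arXiv:1301.1769.

\bibitem{jkc} G. James, P.G. Kevrekidis, J. Cuevas, Breathers in oscillator chains
with Hertzian interactions, Physica D 251 (2013) 39--59; arXiv:1111.1857.

\bibitem{jeanjean} L. Jeanjean, On the existence of bounded Palais--Smale
sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc.
Roy. Soc. Edinburgh A 129 (1999) 787--809.

\bibitem{job} S. Job, F. Santibanez, F. Tapia, F. Melo, Wave localization in
strongly nonlinear Hertzian chains with mass defect, Phys. Rev. E 80 (2009)
025602.

\bibitem{kastner} M. Kastner, Energy thresholds for discrete breathers, Phys. Rev.
Lett. 92 (2004) 104301.

\bibitem{liu} L. Liu, G. James, P.G. Kevrekidis, A. Vainchtein, Nonlinear waves in
a strongly nonlinear resonant granular chain, arXiv:1506.02827.

\bibitem{morawetz} C.S. Morawetz, Time decay for the nonlinear Klein--Gordon
equation, Proc. Roy. Soc. London A 306 (1968) 291--296.

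\bibitem{nesterenko} V.F. Nesterenko, Dynamics of Heterogeneous Materials,
Springer, 2001.

\bibitem{pankov} A. Pankov, Travelling Waves and Periodic Oscillations in
Fermi--Pasta--Ulam Lattices, Imperial College Press, 2005.

\bibitem{rabinowitz} P.H. Rabinowitz, Minimax Methods in Critical Point Theory
with Applications to Differential Equations, CBMS 65, AMS, 1986.

\bibitem{strauss} M.J. Strauss, Variations of Korn's and Sobolev's inequalities,
Proc. Sympos. Pure Math. 23, AMS, 1973, 207--214.

\bibitem{struwe} M. Struwe, The existence of surfaces of constant mean curvature
with free boundaries, Acta Math. 160 (1988) 19--64.

\bibitem{willem} M. Willem, Minimax Theorems, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
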